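# Solving saddle-point problems at the optimal rate without parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm SP-CBA⁺ of Grand-Clément and Kroer solves convex-concave saddle-point problems at the rate $O(1/\sqrt T)$ and has no parameter to choose. We give a scale-free algorithm with the same inputs that keeps this rate and accelerates by itself on regular problems. If the objective has smoothness constants $a,b$ in its two variables and coupling constant $c$, the duality gap after $T$ subgradient queries is
$$O\Big(\frac{a+b}{T^2}+\frac{c+\sqrt c\,(ab)^{1/4}}{T}\Big).$$
If the objective is also strongly convex-concave, the algorithm converges linearly at the optimal rate, without knowing either modulus. In these two regimes it is within a universal constant of the best deterministic method that knows every constant of the problem.

## 1 Introduction

We study the saddle-point problem
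$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y}F(x,y),\tag{1}$$
where $\mathcal X,\mathcal Y$ are convex and compact, and $F$ is convex-concave and subdifferentiable. Our interest is in *parameter-free* algorithms. These know the decision sets and can query subgradients, but receive no step size, horizon, target accuracy or constant of $F$.

**Blackwell approachability.** Building on [1, 3], Grand-Clément and Kroer [6] introduced the regret minimizer CBA⁺ and the saddle-point algorithm SP-CBA⁺. Their convergence theorem [6, Theorem 3.4] gives a duality gap of $O(\kappa L/\sqrt T)$, where $\kappa$ bounds the decisions and $L$ bounds the subgradients. They ask for accelerated versions that use optimism or strong convex-concavity.

Later work extended the conic approach to other norms and to unbounded sets [7, 10]. For zero-sum games, modified forms of regret matching attain $O(1/T)$ [5], and can be made scale-free [20]. For general sets, universal versions of mirror prox [2, 18] adapt to a single smoothness constant $\Lambda$ and attain $O(\Lambda/T)$. See also [8] for parameter-free methods on composite problems.

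**Tuned methods.** A single constant describes (1) poorly, since curvature in one player's variable is much cheaper to handle than coupling between the players. Improving on [13], Wang and Li [19] gave a method that exploits this difference. It needs the three smoothness constants and the two strong convexity moduli, and its bound has extra logarithmic factors. When only one smoothness constant is used, such factors were removed in [9]. A recent preprint [22] shows that, for nonlinear coupling, the bound of [19] is tight up to logarithmic factors after rescaling.

This leaves the question of how much is lost by not knowing the five constants.

### 1.1 Our contributions

- *A parameter-free algorithm with optimal rates.* We introduce SP-MF (saddle-point margin forcing). It has the guarantee of SP-CBA⁺ under the same assumptions. It is optimal up to a universal constant on smooth problems, and on strongly convex-concave problems at high accuracy (Theorem 2.1). It also certifies its duality gap.

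- *Sharing the work between the players.* The optimal rate depends on how the queries are split between the players. We find the split by a stopping rule that compares their actual query counts (Theorem 3.4). No smoothness constant is estimated, and no logarithmic factor is lost.

- *Two unknown moduli.* When a restart makes no progress, we identify which player's modulus was overestimated (Section 4). This avoids a search over the ratio of the moduli.

To our knowledge, no earlier method attains Statements 2–4 of Theorem 2.1 without the constants of $F$. The gain over universal mirror prox can be quadratic. For example, with $a=1/\epsilon$, $b=0$ and $c=1$, its bound for accuracy $\epsilon$ is $\epsilon^{-2}$ queries and ours is $\epsilon^{-1}$.

Several ingredients are known. Our forcing condition is a form of the excessive gap condition [15] and of the hybrid proximal extragradient criterion [17]. The one-player routine combines optimism [16] with anytime online-to-batch conversion [4]. Letting one player take many steps per update of the other is gradient sliding [11]. Guessing and checking a single modulus is standard in minimization; see [12].

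## 2 Setting and forcing with a margin

Norms are Euclidean, and each decision set has at least two points. We rescale the variables so that both sets lie in the unit ball, and write $\mathcal Z=\mathcal X\times\mathcal Y$. A *query* at $(x,y)\in\mathcal Z$ returns a subgradient $f(x,y)$ in $x$ and a supergradient $g(x,y)$ in $y$. We assume that, for some unknown $a,b,c,M\ge0$,
$$\begin{aligned}\|f(x,y)-f(x',y')\|&\le a\|x-x'\|+c\|y-y'\|+M,\\ \|g(x,y)-g(x',y')\|&\le c\|x-x'\|+b\|y-y'\|+M.\end{aligned}\tag{2}$$
The assumption of [6] gives (2) with $a=b=c=0$ and $M=2\kappa L$. The smooth case is $M=0$. Let $F$ be $\mu_x$-strongly convex in $x$ and $\mu_y$-strongly concave in $y$, where $\mu_x,\mu_y\ge0$ are also unknown.

For $\bar z=(\bar x,\bar y)$ and $z=(x,y)$, put
$$\Phi(\bar z,z)=F(\bar x,y)-F(x,\bar y),\qquad \operatorname{gap}(\bar z)=\max_{z\in\mathcal Z}\Phi(\bar z,z).$$
Finally, let $\Lambda=a+b+c$, $R=c+\sqrt c\,(ab)^{1/4}$, and
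$$W(\lambda_x,\lambda_y)=1+\sqrt{\frac a{\lambda_x}}+\sqrt{\frac b{\lambda_y}}+\frac R{\sqrt{\lambda_x\lambda_y}}.$$
All constants hidden in $O(\cdot)$ are universal.

**Theorem 2.1.** *SP-MF maintains a point of $\mathcal Z$ and a nonincreasing upper bound on its duality gap. Let $\epsilon>0$ and $\ell=\log(2+\Lambda/\epsilon)$. The number of queries until this bound is at most $\epsilon$ satisfies all of the following.*

1. *It is $O(1+\Lambda/\epsilon+M^2/\epsilon^2)$.*
2. *If $M=0$, it is $O(W(\epsilon,\epsilon))$.*
3. *If $M=0$ and $\mu_x,\mu_y>0$, it is $O(W(\mu_x,\mu_y)\,\ell)$.*
4. *If $M=0$, then for all $\mu_x,\mu_y\ge0$ it is*
$$O\left(\frac{R\,\log(2+\min\{\mu_x,\mu_y\}/\epsilon)}{\sqrt{(\mu_x+\epsilon)(\mu_y+\epsilon)}}+\Big(1+\sqrt{\frac a{\mu_x+\epsilon}}+\sqrt{\frac b{\mu_y+\epsilon}}\Big)\ell^2\right).$$

Statement 1 contains the rate $O(\kappa L/\sqrt T)$ of [6], and Statement 2 is the rate in the abstract. Statement 4 gives $O(1/T^2)$ for the regularized distributionally robust logistic regression of [6], where $b=0$ and $\mu_x>0$. Appendix A discusses optimality.

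**Forcing with a margin.** Define the affine function
$$D_p^q(z)=\tfrac12\|z-p\|^2-\tfrac12\|z-q\|^2=\Big\langle p-q,\frac{p+q}2-z\Big\rangle .$$
This is the regret of the decision $(p+q)/2$ against the loss $p-q$, so it corresponds to a payoff vector of the conic Blackwell algorithm. CBA⁺ forces its payoff to vanish at the current decision $p$. Here the value at $p$ is $-\frac12\|p-q\|^2$, and this margin makes the payoffs telescope.

Fix a tolerance $\delta\ge0$. A triple $(\omega,\bar z,q)\in\mathbb R_+\times\mathcal Z\times\mathcal Z$ is *forcing at $p$* if
$$\omega\,\Phi(\bar z,z)\le D_p^q(z)+3\delta\omega\qquad\forall z\in\mathcal Z.\tag{3}$$
We call $\omega$ its weight. The *empty triple* $(0,p,p)$ is forcing at $p$.

Forcing triples can be *concatenated*. Suppose that $(\omega,\bar z,q)$ is forcing at $p$ and $(\omega',\bar z',q')$ is forcing at $q$. Then
$$\Big(\omega+\omega',\ \frac{\omega\bar z+\omega'\bar z'}{\omega+\omega'},\ q'\Big)$$
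is forcing at $p$, because $\Phi(\cdot,z)$ is convex and $D_p^q+D_q^{q'}=D_p^{q'}$.

## 3 The forcing algorithm

In this section we compute a forcing triple of weight one. The decision sets need only be closed and convex. We use the convention $0/0=0$.

### 3.1 The response of one player

Let $\mathcal U$ be a decision set and $p\in\mathcal U$. For a horizon $N$ we use the linear weights $\theta_t=2t/(N(N+1))$. Put $\Theta_t=\sum_{s\le t}\theta_s$, so that $\Theta_N=1$.

For decisions $u_1,\dots,u_N\in\mathcal U$, let $\bar u_t=\sum_{s\le t}\theta_su_s/\Theta_t$. For losses $h=(h_t)$, define the *excess*
$$E(h)=\max_{u\in\mathcal U}\Big\{\sum_t\theta_t\langle h_t,u_t-u\rangle-\tfrac12\|u-p\|^2\Big\}.$$
The maximizer $u^+(h)$ is the projection of $p-\sum_t\theta_th_t$ onto $\mathcal U$.

**Lemma 3.1.** *If $\psi$ is convex and $h_t\in\partial\psi(\bar u_t)$ for all $t$, then*
$$\psi(\bar u_N)-\psi(u)\le D_p^{u^+(h)}(u)+E(h)\qquad\forall u\in\mathcal U.$$

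*Proof.* By convexity,
$$\Theta_t\psi(\bar u_t)-\Theta_{t-1}\psi(\bar u_{t-1})-\theta_t\psi(u)\le\langle h_t,\Theta_t\bar u_t-\Theta_{t-1}\bar u_{t-1}-\theta_tu\rangle=\theta_t\langle h_t,u_t-u\rangle.$$
Sum over $t$. The function maximized in $E(h)$ is 1-strongly concave, so its value at $u$ is at most $E(h)-\frac12\|u-u^+(h)\|^2$. ∎

The lemma holds for any decisions. We may therefore compute decisions for one function and later certify them for another.

**Algorithm 1: Respond$(\phi,p,\sigma)$.** Let $\phi'$ be the subgradient oracle of a convex function $\phi$ on $\mathcal U$. For $N=1,2,4,\dots$, set $\Psi_0(u)=\frac18\|u-p\|^2$ and perform the following steps for $t=1,\dots,N$.

1. Let $w_t=\arg\min_{\mathcal U}\Psi_{t-1}$ and $\tilde h_t=\phi'\big((\Theta_{t-1}\bar u_{t-1}+\theta_tw_t)/\Theta_t\big)$.
2. Let $u_t$ minimize $\Psi_{t-1}(u)+\theta_t\big(\langle\tilde h_t,u\rangle+\frac18\|u-p\|^2\big)$ over $\mathcal U$.
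3. Let $h_t=\phi'(\bar u_t)$ and $\Psi_t(u)=\Psi_{t-1}(u)+\theta_t\big(\langle h_t,u\rangle+\frac18\|u-p\|^2\big)$.

With $V=\sum_t\theta_t\|u_t-p\|^2$, stop at the first $N$ such that
$$\sum_t\theta_t\langle h_t,u_t-u\rangle\le\tfrac14\|u-p\|^2-\tfrac18V+\sigma\qquad\forall u\in\mathcal U.\tag{4}$$
Each minimization, and the test (4), takes one projection.

**Lemma 3.2.**

1. *If $\|\phi'(u)-\phi'(u')\|\le\beta\|u-u'\|+\nu$ on $\mathcal U$, then the final horizon satisfies $N-1\le10\sqrt\beta+16\nu^2/\sigma$. Fewer than $4N$ queries are made in total.*
2. *On termination, $E(h)\le\sigma-\frac18\|\bar u_N-p\|^2$.*
3. *On termination, $E(h')\le\sigma+3\Delta^2$ for all losses $h'$ with $\max_t\|h_t'-h_t\|\le\Delta$.*

*Proof.* All the functions being minimized are $\frac14$-strongly convex. Hence
$$\begin{aligned}\min\Psi_t&\ge\Psi_t(u_t)-2\theta_t^2\|h_t-\tilde h_t\|^2,\\ \Psi_t(u_t)&\ge\min\Psi_{t-1}+\tfrac18\|u_t-w_t\|^2+\theta_t\big(\langle h_t,u_t\rangle+\tfrac18\|u_t-p\|^2\big).\end{aligned}$$
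The two query points of step $t$ differ by $(\theta_t/\Theta_t)(u_t-w_t)$, and $\theta_t^2/\Theta_t\le4/N^2$. Therefore
$$2\theta_t^2\|h_t-\tilde h_t\|^2\le64\beta^2N^{-4}\|u_t-w_t\|^2+4\theta_t^2\nu^2.$$
If $N\ge5\sqrt\beta$, then $64\beta^2N^{-4}\le\frac18$. Summing and using $\sum_t\theta_t^2\le2/N$ gives
$$\min\Psi_N\ge\sum_t\theta_t\langle h_t,u_t\rangle+\tfrac18V-8\nu^2/N.$$
Since $\Psi_N(u)=\sum_t\theta_t\langle h_t,u\rangle+\frac14\|u-p\|^2$, this implies (4) once also $N\ge8\nu^2/\sigma$. Doubling $N$ yields Statement 1.

Statement 2 follows from (4) and $V\ge\|\bar u_N-p\|^2$. For Statement 3, add to (4) the inequality
$$\sum_t\theta_t\langle h'_t-h_t,u_t-u\rangle\le\Delta\big(\sqrt V+\|u-p\|\big)\le\tfrac18V+\tfrac14\|u-p\|^2+3\Delta^2.\qquad∎$$

### 3.2 Increasing the weight by alternation

A *trial* attempts to increase the weight of a triple $(\omega,\bar z,q)$, forcing at $p$, to $\omega'=\omega+\eta$. One player is the *leader* and the other is the *follower*. We describe the case where $x$ leads. For the other case, exchange the players and replace $F$ by $-F$, which leaves $\Phi$ unchanged.

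Write $[x]=(\omega\bar x+\eta x)/\omega'$ and
$$\psi_x(y)=-\omega'F([x],y)+\langle q_y-p_y,y\rangle .$$

**Algorithm 2: a trial with step $\eta$.**

1. The follower runs Respond$(\psi_{q_x},q_y,\delta\eta)$. Let $N_f$ be the final horizon and $\hat y$ the final average.
2. The leader runs Respond$(\phi,q_x,\delta\eta)$ with $\phi(x)=\omega'F([x],\hat y)$. Let $N_l$ be the final horizon, $\hat x$ the final average, $E_l$ the excess and $q_x'$ its maximizer.
3. The follower queries subgradients of $\psi_{\hat x}$ at its $N_f$ running averages from step 1. Let $E_f$ be the excess for these losses and $q_y'$ its maximizer.
4. If $E_l+E_f\le3\delta\eta$, *accept* the triple $(\omega',\bar z',q')$, where $\bar z'=(\omega\bar z+\eta(\hat x,\hat y))/\omega'$. Otherwise *reject*.

**Lemma 3.3.**

1. *An accepted triple is forcing at $p$.*
2. *The trial is accepted if $7c\eta\le1$ and $6\omega'^2M^2\le\delta\eta$.*
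3. *The leader makes at most $4N_l$ queries and the follower at most $5N_f$, where*
$$N_l-1\le10\eta\sqrt{a/\omega'}+16\eta M^2/\delta,\qquad N_f-1\le10\sqrt{b\omega'}+16\omega'^2M^2/(\delta\eta).$$

*Proof.* Fix $z=(x,y)\in\mathcal Z$. We use Lemma 3.1 for $\psi_{\hat x}$, Lemma 3.1 for $\phi$ together with the convexity of $F$, and (3) at $(x,\hat y)$. These give, in turn,
$$\begin{aligned}\omega'F(\bar x',y)-\omega'F(\bar x',\hat y)&\le D_{p_y}^{q_y'}(y)-D_{p_y}^{q_y}(\hat y)+E_f,\\ \omega'F(\bar x',\hat y)-\omega F(\bar x,\hat y)-\eta F(x,\hat y)&\le D_{q_x}^{q_x'}(x)+E_l,\\ \omega F(\bar x,\hat y)-\omega F(x,\bar y)&\le D_{p_x}^{q_x}(x)+D_{p_y}^{q_y}(\hat y)+3\delta\omega.\end{aligned}$$
In the first line we used $\langle q_y-p_y,y-\hat y\rangle=D_{p_y}^{q_y}(y)-D_{p_y}^{q_y}(\hat y)$. Adding the three lines and using $\omega F(x,\bar y)+\eta F(x,\hat y)\le\omega'F(x,\bar y')$ proves Statement 1.

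Let $d=\|\hat x-q_x\|$. By (2), the follower's losses in steps 1 and 3 differ by at most $c\eta d+\omega'M$. Lemma 3.2 then gives
$$E_l+E_f\le2\delta\eta-\tfrac18d^2+6c^2\eta^2d^2+6\omega'^2M^2,$$
which proves Statement 2.

For Statement 3, apply Lemma 3.2 with $(\beta,\nu)=(a\eta^2/\omega',\eta M)$ for the leader and $(\beta,\nu)=(b\omega',\omega'M)$ for the follower. ∎

### 3.3 Sharing the work between the players

When $M=0$, consider reaching weight $\omega$ by successive trials. The leader's cost grows like $\sqrt{a\omega}$ and the follower's like $c\omega\sqrt{b\omega}$. If we stop when the two actual costs meet, each is at most the geometric mean of these bounds, which is $\omega\sqrt c\,(ab)^{1/4}$. The next algorithm implements this rule.

**Algorithm 3: Force$(F,p,\delta)$.** Set $\eta_0=1$, and let the accumulated triple be $(0,p,p)$. While its weight is less than 1, play the following *epoch*, centered at the third component of the accumulated triple.

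1. *Opening.* Run trials from the empty triple with step $\eta_0$ and with $x$ leading. Halve $\eta_0$ after each rejection, until a trial is accepted. The player with the larger horizon $N$ in that trial leads for the rest of the epoch. Set $S=N-1$, $Q=0$ and $\eta=\eta_0$.
2. *Continuation.* While the epoch's triple has weight less than 1, run a trial from it with step $\eta$.
   - Each query of the follower adds 1 to $Q$, and each response of the leader adds $N_l-1$ to $S$.
   - If a query would make $Q>S$, abandon the trial and end the continuation.
   - An acceptance updates the epoch's triple, and a rejection halves $\eta$.
3. Concatenate the epoch's triple to the accumulated triple.

If the final accumulated triple is $(\Omega,\bar z,q')$, return $\bar z$ and $q=p+(q'-p)/\Omega$.

**Theorem 3.4.** *The output of Force satisfies $\Phi(\bar z,z)\le D_p^q(z)+3\delta$ for all $z\in\mathcal Z$. The number of queries is $O(1+\Lambda+M^2/\delta)$. If $M=0$, it is $O(W(1,1))$, including when $\delta=0$.*

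*Proof.* The accumulated triple is forcing at $p$ by Lemma 3.3. Since $\Omega\ge1$,
$$\Omega^{-1}D_p^{q'}(z)=\langle q-p,z-p\rangle-\tfrac\Omega2\|q-p\|^2\le D_p^q(z).$$
This proves the inequality. We now count queries, with $K=1+c+M^2/\delta$.

*Openings.* In an opening $\omega'=\eta_0$. By Lemma 3.3 it is accepted if $\eta_0\le1/(7K)$, so $\eta_0\ge1/(14K)$ throughout. The rejected openings have distinct steps of the form $2^{-j}$. Together they cost $O(K+\sqrt{a+b})$.

Each epoch has weight $\omega\in[1/(14K),2)$. The weights sum to less than 3, so there are at most $42K$ epochs.

*The cost of an epoch.* Fix an epoch, and let $\omega$ and $S$ be its final values. The accepted opening costs $O(1+S)$. In the continuation, the follower makes at most $S$ queries, so the leader responds at most $S$ times. The leader's horizons therefore sum to at most $2S$, and the epoch costs $O(1+S)$.

Let $a_l,a_f\in\{a,b\}$ be the smoothness constants of the leader and the follower. Over the accepted trials, including the opening,
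$$\sum\eta=\omega,\qquad\sum\eta/\sqrt{\omega'}\le2\sqrt\omega.$$
The other continuation trials have distinct steps $2^{-j}\eta_0$, and $\eta_0\le\omega$. For these trials $\sum\eta\le2\omega$ and $\sum\eta/\sqrt{\omega'}\le\sum\sqrt\eta\le4\sqrt\omega$. The two horizon bounds of Lemma 3.3 have the same form in an opening, so
$$S=O\big(\sqrt{a_l\omega}+\omega M^2/\delta\big).\tag{5}$$
This estimate also holds at every intermediate time. Since each trial increases $Q$, every epoch ends.

Summing $1+S$ over the epochs and applying Cauchy–Schwarz gives
$$O\big(K+\sqrt{(a+b)K}\big)=O(1+\Lambda+M^2/\delta).$$

*The smooth case.* Let $M=0$. An epoch that reaches weight 1 is the last, and it costs $O(1+\sqrt{a+b})$ by (5).

Consider an epoch that ends with an abandoned trial, so that $S=Q$. A trial is rejected only if $\eta>1/(7c)$, so every step is at least $1/(14K)$. The continuation thus has at most $14K\omega$ acceptances and at most $\log_2(14K\eta_0)\le14K\omega$ rejections. It has $O(K\omega)$ trials in all, each with $\omega'\le2\omega$. By Lemma 3.3,
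$$S=Q=O\big(K\omega+K\omega\sqrt{a_f\omega}\big).\tag{6}$$
Combining (5) and (6) through $\min\{u,v+w\}\le v+\sqrt{uw}$ gives
$$1+S=O\big(\omega\,(K+\sqrt K\,(ab)^{1/4})\big).$$
Sum over the epochs. Since $K=1+c$ and $(ab)^{1/4}\le\sqrt a+\sqrt b$, the total is $O(W(1,1))$. ∎

For $\lambda=(\lambda_x,\lambda_y)$ with positive entries, let $\|z\|_\lambda^2=\lambda_x\|x\|^2+\lambda_y\|y\|^2$. Write Force$_\lambda(F,p)$ for Force with $\delta=0$, run in the variables $(\sqrt{\lambda_x}\,x,\sqrt{\lambda_y}\,y)$. Its output satisfies
$$\Phi(\bar z,z)\le\tfrac12\|z-p\|_\lambda^2-\tfrac12\|z-q\|_\lambda^2\qquad\forall z\in\mathcal Z.\tag{7}$$
When $M=0$, it makes $O(W(\lambda_x,\lambda_y))$ queries.

## 4 Convergence bounds for saddle-point problems

### 4.1 Initialization

Let $G=(f,-g)$, and fix $z_0=(x_0,y_0)\in\mathcal Z$. Two linear optimizations give
$$z_1\in\arg\min_{z\in\mathcal Z}\langle G(z_0),z\rangle,\qquad\tau_0=\max_{z\in\mathcal Z}\langle G(z_1),z_1-z\rangle.$$
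By convex-concavity and (2),
$$\operatorname{gap}(z_1)\le\tau_0\le\max_{z\in\mathcal Z}\langle G(z_1)-G(z_0),z_1-z\rangle\le8(\Lambda+M).$$
Fix also $x_0'\in\mathcal X\setminus\{x_0\}$ and $y_0'\in\mathcal Y\setminus\{y_0\}$, and set
$$\Lambda_0=\tau_0+\frac{\|f(x_0',y_0)-f(z_0)\|}{\|x_0'-x_0\|}+\frac{\|g(x_0,y_0')-g(z_0)\|}{\|y_0'-y_0\|}.$$
If $M=0$, then $\max\{\tau_0,\mu_x,\mu_y\}\le\Lambda_0\le9\Lambda$. The initialization takes four queries.

### 4.2 Unknown strong convex-concavity

Let $F_\epsilon=F+\frac\epsilon2\|x\|^2-\frac\epsilon2\|y\|^2$, and let $\Phi_\epsilon$ be the corresponding function $\Phi$. Then $|\Phi_\epsilon-\Phi|\le\epsilon$.

The next procedure maintains a state $(p,r,e)$, with $e\ge0$, such that
$$\Phi_\epsilon(p,z)\le e+\langle r,p-z\rangle\qquad\forall z\in\mathcal Z.\tag{8}$$
Its potential is $P=e+\frac12\|r\|_*^2$, where $\|\cdot\|_*$ is dual to the current norm $\|\cdot\|_\lambda$.

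**Algorithm 4: Restart$(F,\epsilon)$.** Initialize as in Section 4.1. Set $\lambda_x=\lambda_y=\lambda^0:=\Lambda_0+\epsilon$ and $(p,r,e)=(z_1,0,\tau_0+\epsilon)$. While $P>\epsilon^2/\lambda^0$, do the following.

1. Compute $(\bar z,q)=$ Force$_\lambda(F_\epsilon,p)$. Put $d=\bar z-p$, and
$$r'=\big(\lambda_x(p_x-q_x),\ \lambda_y(p_y-q_y)\big),\qquad e'=\tfrac12\|d\|_\lambda^2-\tfrac12\|\bar z-q\|_\lambda^2.$$
2. If the potential $P'$ of $(\bar z,r',e')$ is at most $P/2$, adopt this state.
3. Otherwise keep the old state, and halve $\lambda_i$ for a player $i\in\{x,y\}$ that maximizes $\lambda_i\|d_i\|^2$.

Return $p$.

**Theorem 4.1.** *The output of Restart has duality gap at most $6\epsilon$. If $M=0$, the number of queries is*
$$O\big(W(\mu_x+\epsilon,\mu_y+\epsilon)\log(2+\Lambda_0/\epsilon)\big).$$

*Proof.* Inequality (7) for $F_\epsilon$ is exactly (8) for the new state. Taking $z=\bar z$ in it shows that $e'\ge0$. At termination $e\le\epsilon$ and $\|r\|^2\le\lambda^0\|r\|_*^2\le2\epsilon^2$. Since $\mathcal Z$ has diameter at most $\sqrt8$,
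$$\operatorname{gap}(p)\le\epsilon+e+\sqrt8\,\|r\|\le6\epsilon.$$

Now let $M=0$ and $m=(\mu_x+\epsilon,\mu_y+\epsilon)$. From $e'\ge0$ we get $\|p-q\|_\lambda\le2\|d\|_\lambda$, and so $P'\le\frac52\|d\|_\lambda^2$.

The function $\Phi_\epsilon$ is antisymmetric, and it is 1-strongly concave in its second argument with respect to $\|\cdot\|_m$. At the midpoint $w=(p+\bar z)/2$, it follows from (7) and (8) that
$$\tfrac14\|d\|_m^2\le\Phi_\epsilon(p,w)+\Phi_\epsilon(\bar z,w)\le e+\tfrac12\|r\|_*\|d\|_\lambda+\tfrac18\|d\|_\lambda^2\le P+\tfrac14\|d\|_\lambda^2.$$
If $P'>P/2$, then $P<5\|d\|_\lambda^2$, and hence $\|d\|_m^2<21\|d\|_\lambda^2$. For the player $i$ chosen in step 3 this gives $m_i<42\lambda_i$. Therefore $\lambda_i\ge m_i/84$ holds throughout, for both players.

It follows that there are $O(\log(2+\Lambda_0/\epsilon))$ halvings. Each one at most doubles $P$, and every other iteration at least halves $P$. Since $P\le\lambda^0$ initially, there are $O(\log(2+\Lambda_0/\epsilon))$ iterations.

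Each iteration costs $O(W(m))$. Indeed, with $A=\sqrt{a/m_x}$, $B=\sqrt{b/m_y}$ and $C=c/\sqrt{m_xm_y}$, we have $W(m)=1+A+B+C+\sqrt{ABC}$. Replacing $a,b$ by $a+\epsilon,b+\epsilon$ increases $A$ and $B$ by at most 1, which changes $W(m)$ by at most a constant factor. ∎

### 4.3 The algorithm SP-MF

After the initialization, SP-MF stops if $\tau_0=0$. Otherwise it runs three threads, which take turns making one query. It reports the point with the smallest certified bound so far, starting with $z_1$ and $\tau_0$.

- **Thread 1.** For $j=0,1,\dots$, run Force$(F/\epsilon_j,z_1,1)$ with $\epsilon_j=2^{-j}\tau_0$. The certified bound is $7\epsilon_j$.

- **Thread 2.** For $j=0,1,\dots$, run Restart$(F,2^{-2^j}\Lambda_0)$. The certified bound is that of Theorem 4.1.

- **Thread 3.** Start with $p=z_1$, $\tau=\tau_0$ and $\lambda_x=\lambda_y=\Lambda_0$, and repeat the following round.
  1. Compute $\bar z$ by Force$_\lambda(F,p)$.
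  2. Compute $z'=(x',y')$, where $x'$ minimizes $F(\cdot,\bar y)$ and $y'$ maximizes $F(\bar x,\cdot)$, each to accuracy $\tau/16$. For this, apply Restart with parameter $\tau/96$ to $(x,y)\mapsto F(x,\bar y)$ and to $(x,y)\mapsto F(\bar x,y)$.
  3. If $\|z'-p\|_\lambda^2\le\tau/2$, the round *succeeds*: replace $(p,\tau)$ by $(\bar z,\tau/2)$ and certify the new $\tau$. Otherwise it *fails*: halve $\lambda_i$ for a player maximizing $\lambda_i\|z_i'-p_i\|^2$.

Multiplying $F$ by a positive constant changes none of the query points, so SP-MF is scale-free. A call with $\delta=0$ may not terminate when $M>0$, but this does not block Thread 1.

*Proof of Theorem 2.1.* The certificates of Thread 1 are valid by Theorem 3.4, since $D_p^q\le4$ on $\mathcal Z$. Those of Thread 3 are valid because (7) gives
$$\operatorname{gap}(\bar z)\le\Phi(\bar z,z')+\tau/8\le\tfrac12\|z'-p\|_\lambda^2+\tau/8.\tag{9}$$
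We may assume $\epsilon<\tau_0$. It suffices to bound the queries of one thread for each statement.

*Statements 1 and 2.* Let $J$ be the first index with $7\epsilon_J\le\epsilon$. Then $\epsilon_J>\epsilon/14$ and $J=O(\log(2+(\Lambda+M)/\epsilon))$. By Theorem 3.4, call $j$ of Thread 1 costs $O(1+\Lambda/\epsilon_j+M^2/\epsilon_j^2)$, and it costs $O(W(\epsilon_j,\epsilon_j))$ if $M=0$. The nonconstant terms sum geometrically. The constant terms sum to $O(J)$, which both claimed bounds dominate.

*Statement 3.* By Theorem 4.1, call $j$ of Thread 2 costs $O(2^jW(\mu_x,\mu_y))$. The first call that certifies $\epsilon$ has $2^j=O(\ell)$. Sum over $j$.

*Statement 4.* We first show that Thread 3 maintains
$$\lambda_i\ge(\mu_i+\tau)/96,\qquad i\in\{x,y\}.\tag{10}$$
This holds initially and is preserved by a success. Consider a failure, say with $i=x$, and put $\rho=\|z'-p\|_\lambda^2$. Then
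$$\tau<2\rho\le4\lambda_x\|x'-p_x\|^2\le16\lambda_x,$$
and (9) gives $\operatorname{gap}(\bar z)<\rho$.

Let $(x^*,y^*)$ be a saddle point, and let $x^\circ$ minimize $F(\cdot,\bar y)$. Strong convexity gives
$$\begin{aligned}\tfrac{\mu_x}2\|p_x-x^*\|^2&\le\operatorname{gap}(p)\le\tau<2\rho,\\ \tfrac{\mu_x}2\|x^*-x^\circ\|^2&\le F(x^*,\bar y)-F(x^\circ,\bar y)\le\operatorname{gap}(\bar z)<\rho,\\ \tfrac{\mu_x}2\|x^\circ-x'\|^2&\le\tau/16<\rho/8.\end{aligned}$$
By the triangle inequality,
$$\mu_x\|x'-p_x\|^2\le16\rho\le32\lambda_x\|x'-p_x\|^2.$$
Thus $\mu_x+\tau\le48\lambda_x$ before the halving, which proves (10).

By (10), there are $O(\ell)$ rounds while $\tau>\epsilon$. The two functions passed to Restart have no coupling. Theorems 3.4 and 4.1 therefore bound the cost of a round by
$$O\Big(\Big(1+\sqrt{\tfrac a{\mu_x+\epsilon}}+\sqrt{\tfrac b{\mu_y+\epsilon}}\Big)\ell+\frac R{\sqrt{\lambda_x\lambda_y}}\Big).$$
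The first term, summed over the rounds, gives the $\ell^2$ term of the statement.

Each failure halves $\lambda_x\lambda_y$. By (10), the second term summed over the failures is $O\big(R/\sqrt{(\mu_x+\epsilon)(\mu_y+\epsilon)}\big)$. Each success halves $\tau$, so the sum over the successes is at most a constant times
$$\sum_{j\ge0}\frac R{\sqrt{(\mu_x+2^j\epsilon)(\mu_y+2^j\epsilon)}}=O\left(\frac{R\,\log(2+\min\{\mu_x,\mu_y\}/\epsilon)}{\sqrt{(\mu_x+\epsilon)(\mu_y+\epsilon)}}\right).\qquad∎$$

## 5 Conclusion

SP-MF retains the guarantee of SP-CBA⁺. Ignorance of the constants costs it only a universal factor on smooth convex-concave problems, and on strongly convex-concave problems at high accuracy.

Our result falls short in one range. When only one modulus is positive, or the accuracy is moderate, Statement 4 has the optimal coupling term but an extra factor of up to $\ell^2$ on the one-player terms. We do not know whether this factor can be removed entirely.

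Unlike CBA⁺, our algorithm coordinates the two players and adjusts internal weights, so it is not a regret minimizer. We make no claim about the rate of SP-CBA⁺ itself, and we have not run numerical experiments.

## Appendix A: Optimality of the rates

The rate $\kappa L/\sqrt T$ is optimal for nonsmooth problems in high dimension [14]. For $\mu=\min\{\mu_x,\mu_y\}>0$, write
$$A=\sqrt{a/\mu_x},\qquad B=\sqrt{b/\mu_y},\qquad C=c/\sqrt{\mu_x\mu_y},$$
so that $W(\mu_x,\mu_y)=1+A+B+C+\sqrt{ABC}$. The lower bounds for the terms $A$, $B$ and $C$, with the factor $\log(\mu/\epsilon)$, are classical [14, 21]. The necessity of the last term is shown in [22], and we claim no novelty for it. We include a proof so that it can be checked in our normalization.

**Proposition A.1.** *There is a universal constant $c_1$ with the following property. Suppose that $\sqrt{ABC}\ge c_1\max\{A,B,C\}>0$ and $\epsilon\le\mu/c_1$. Then every deterministic algorithm needs $\Omega(\sqrt{ABC}\log(\mu/\epsilon))$ queries to reach gap $\epsilon$ on some instance with these constants and $M=0$, over unit balls of sufficiently high dimension.*

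Raising each modulus to at least $c_1\epsilon$ only shrinks the class of problems. Hence, whenever the relevant value of $W$ exceeds a universal constant, Statement 2 is optimal. So is Statement 3 for $\epsilon\le\min\{\mu/c_1,\mu^2/\Lambda\}$, because then $\ell=O(\log(\mu/\epsilon))$.

*Proof.* Replace $(x,y)$ by $(kx,y/k)$ for a suitable $k>0$, and multiply $F$ and $\epsilon$ by a constant. We may then assume $c=c_2$ and $a=b=c_2AB/C$, where $c_2$ is a large universal constant. The new moduli are $\mu_x'=c_2B/(AC)$ and $\mu_y'=c_2A/(BC)$. For $c_1$ large, they and $\gamma=5\sqrt{\mu_x'\mu_y'}=5c_2/C$ are at most 1. The domain contains all points with $\mu_x'\|x\|^2+\mu_y'\|y\|^2\le\mu'$, where $\mu'/\epsilon$ equals the original ratio $\mu/\epsilon$.

*One link.* For scalars $\xi,s,r,v$, put $t=(\xi-s)+(v-r)$ and
$$H=\xi v+\tfrac12(t-s)_+^2-\tfrac12(-t-v)_+^2+\tfrac12(v-r)^2-t_+^2+\tfrac12(-t)_+^2.$$
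Its gradient is Lipschitz with a universal constant. Direct differentiation gives three properties.

- $H+\frac32(\xi-s)^2$ is convex in $(\xi,s)$, and $H-\frac32(v-r)^2$ is concave in $(r,v)$.
- If $s=v=0$, then $\partial_sH=\partial_vH=0$.
- If $\xi=s\ge0$ and $r=v\ge0$, then $\nabla H=\nabla(\xi v)$.

Let $m=\lfloor\sqrt{AB/C}\rfloor$. For $u=(u_0,\dots,u_m)$, let $\tilde u$ be $u$ with its two end coordinates divided by $\sqrt m$, and put
$$\Gamma(u)=\tfrac{7m^2}2\sum_{j=1}^m(\tilde u_j-\tilde u_{j-1})^2.$$
By Cauchy–Schwarz,
$$(u_0-u_m)^2\le\tfrac27\Gamma(u),\qquad\|u\|^2\le5\min\{u_0^2,u_m^2\}+\tfrac87\Gamma(u).\tag{11}$$

*The instance.* Take $2n$ pairs of blocks $x^i,y^i\in\mathbb R^{m+1}$, and write $(\xi_i,s_i,r_i,v_i)=(x^i_0,x^i_m,y^i_0,y^i_m)$. With a constant $v_0$ to be chosen, set
$$F=\sum_{i=1}^{2n}\Big(H(\xi_i,s_i,r_i,v_i)+\Gamma(x^i)-\Gamma(y^i)+\tfrac52\mu_x'\xi_i^2-\tfrac52\mu_y'v_i^2-\xi_iv_{i-1}\Big).$$
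The first property of $H$ and (11) show that $F$ has the required moduli. Its smoothness constants are $O(m^2)$ and its coupling constant is $O(1)$. So (2) holds for $c_2$ large.

*The saddle point.* Starting from $\xi_{2n+1}=0$ and $v_{2n}>0$, solve backwards
$$\xi_i=\xi_{i+1}+5\mu_y'v_i,\qquad v_{i-1}=v_i+5\mu_x'\xi_i.$$
This also determines $v_0$. Fill in the blocks so that $\Gamma(x^i)=\Gamma(y^i)=0$. By the third property of $H$, the resulting point $z^*$ is stationary.

Let $\theta=\sqrt{5\mu_y'}\,v_{2n}$. For $1\le i\le 2n$, the recursion gives $\theta\le\sqrt{5\mu_y'}\,v_i\le e^{4\gamma n}\theta$ and $\sqrt{5\mu_x'}\,\xi_i\le e^{4\gamma n}\theta$. Each block has squared norm at most $3\xi_i^2$ or $3v_i^2$. Therefore
$$\mu_x'\|x^*\|^2+\mu_y'\|y^*\|^2\le\tfrac{12}5\,n\,e^{8\gamma n}\theta^2.$$
Choose $\theta$ so that the right-hand side equals $\mu'$. By strong concavity, any point with $v_i=0$ for all $i>n$ has gap at least
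$$n\theta^2/10=\mu'e^{-8\gamma n}/24.$$
This exceeds $\epsilon$ for some integer $n=\Omega(C\log(\mu/\epsilon))$.

*The queries.* Order the pairs $(x^i_j,y^i_j)$ lexicographically in $(i,j)$, and call them levels. By the second property of $H$, if all levels from $k$ on vanish, then the gradient vanishes at all levels after $k$.

We now use the usual resisting oracle [14]. Embed $F$ through orthonormal frames, adding $\frac{\mu_x'}2\|x^\perp\|^2-\frac{\mu_y'}2\|y^\perp\|^2$ on their orthogonal complements. Choose the directions of level $k$ after query $k$, orthogonal to all queries made so far. Treat the output as one more query, and choose the remaining directions orthogonal to all queries. All answers are consistent with the final function.

With fewer than $nm$ queries, the output has $v_i=0$ for $i>n$. Since $nm=\Omega(\sqrt{ABC}\log(\mu/\epsilon))$, the claim follows. ∎

## References

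[1] J. Abernethy, P. Bartlett, E. Hazan. Blackwell approachability and no-regret learning are equivalent. COLT, 2011.

[2] F. Bach, K. Levy. A universal algorithm for variational inequalities adaptive to smoothness and noise. COLT, 2019.

[3] D. Blackwell. An analog of the minimax theorem for vector payoffs. Pacific J. Math., 1956.

[4] A. Cutkosky. Anytime online-to-batch, optimism and acceleration. ICML, 2019.

[5] G. Farina, J. Grand-Clément, C. Kroer, C.-W. Lee, H. Luo. Regret matching⁺: (in)stability and fast convergence in games. arXiv:2305.14709.

[6] J. Grand-Clément, C. Kroer. Solving optimization problems with Blackwell approachability. arXiv:2202.12277.

[7] J. Grand-Clément, J. Kwon, F. Orabona. Conic-lifting for learning-rate-free convex optimization. arXiv:2610.39531.

[8] S. Ke, S. Mei, J. Zhang. Efficient parameter-free first-order methods for nonsmooth composite minimax optimization. arXiv:2609.25752.

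[9] D. Kovalev, A. Gasnikov. The first optimal algorithm for smooth and strongly-convex-strongly-concave minimax optimization. NeurIPS, 2022.

[10] J. Kwon. A general class of adaptive algorithms for approachability, regret and optimization. arXiv:2612.35471.

[11] G. Lan. Gradient sliding for composite optimization. Math. Program., 2016.

[12] G. Lan, Y. Ouyang, Z. Zhang. Optimal and parameter-free gradient minimization methods for convex and nonconvex optimization. arXiv:2310.12139.

[13] T. Lin, C. Jin, M. Jordan. Near-optimal algorithms for minimax optimization. COLT, 2020.

[14] A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[15] Y. Nesterov. Excessive gap technique in nonsmooth convex minimization. SIAM J. Optim., 2005.

[16] A. Rakhlin, K. Sridharan. Online learning with predictable sequences. COLT, 2013.

[17] M. Solodov, B. Svaiter. A hybrid approximate extragradient-proximal point algorithm using the enlargement of a maximal monotone operator. Set-Valued Anal., 1999.

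[18] F. Stonyakin, A. Gasnikov, P. Dvurechensky, A. Titov, M. Alkousa. Generalized mirror prox algorithm for monotone variational inequalities: universality and inexact oracle. J. Optim. Theory Appl., 2022.

[19] Y. Wang, J. Li. Improved algorithms for convex-concave minimax optimization. NeurIPS, 2020.

[20] B. H. Zhang, I. Anagnostides, T. Sandholm. Scale-invariant regret matching and online learning with optimal convergence: bridging theory and practice in zero-sum games. arXiv:2510.04407.

[21] J. Zhang, M. Hong, S. Zhang. On lower iteration complexity bounds for the convex concave saddle point problems. Math. Program., 2022.

[22] Optimal oracle complexity of saddle-point problems with nonlinear coupling. arXiv:2612.50851.
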